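\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{quest*}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sal}{\mathbb{S}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\sq}{\subseteq}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\St}{st}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}

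\begin{document}

\title{Counters on special cube complexes \\ and twisted automorphisms of RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which groups occur as fixed subgroups of finite-order automorphisms of right-angled Artin groups (RAAGs), with no further restriction on the automorphism. They are the fundamental groups of the compact special cube complexes whose vertices and half-carriers can be told apart by counting hyperplanes modulo some integer. Fioravanti had treated pure untwisted automorphisms, which give a strictly smaller class, the fundamental groups of ``divisible'' cube complexes. Counting in $\Z$ instead, we obtain exactly the fixed subgroups of arbitrary finitely generated groups of automorphisms.

We also answer two questions of Fioravanti. Every compact special cube complex has a divisible finite cover, but some hyperbolic compact special group is not the fixed subgroup of any group of automorphisms of a RAAG.
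\end{abstract}

\maketitle

\section{Introduction}

For a group $G$ and a subgroup $F\leq\Aut(G)$, let $\Fix(F)\leq G$ consist of the elements that $F$ leaves fixed. One way to gauge the complexity of the automorphisms of a family of groups is to ask which isomorphism types these subgroups can take. For a free group of finite rank the answer is short. The fixed subgroup of a finite-order automorphism is a free factor \cite{DS}, and that of an arbitrary automorphism has at most the rank of the ambient group \cite{BH}.

For right-angled Artin groups (RAAGs), the theory has largely depended on excluding \emph{twists}, the automorphisms that multiply a standard generator by another one commuting with it. Fioravanti showed that untwisted automorphisms have finitely generated, cocompactly cubulated fixed subgroups \cite{Fio24}. Using the realisation theorem of Bregman, Charney and Vogtmann \cite{BCV}, he then proved the following in \cite{Fio23}. A group is isomorphic to $\Fix(\varphi)$, for a \emph{pure, untwisted} automorphism $\varphi$ of a RAAG whose outer class has finite order, if and only if it is the fundamental group of a \emph{divisible} compact special cube complex.

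Twists change the picture. They allow fixed subgroups of the form $BB\times\Z$, where $BB$ is any Bestvina--Brady group \cite[Example~4.13]{Fio24}. For twisted automorphisms of finite order, I have found even finite generation of the fixed subgroup in the literature only in special cases, such as that of $\Z^m\times F_n$ \cite{RV}.

\medskip
Our main result removes both ``pure'' and ``untwisted'' from Fioravanti's theorem. To state it, colour the edges of a special cube complex $Q$ by means of a local isometry to a finite Salvetti complex. Let $R$ be $\Z$ or $\Z/n$ with $n\geq 2$. A \emph{counter} is a function $Q^{(0)}\to R$ whose increment along an edge depends only on the colour of the edge. The initial vertices of the edges of a given colour form a \emph{half-carrier}, and so do their terminal vertices. We call $Q$ \emph{$R$--divisible} if, for some colouring:
\begin{enumerate}
\item any two distinct vertices are distinguished by a counter;
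\item given a half-carrier $C$ and a vertex $q\notin C$, some counter is constant on $C$ and takes a different value at $q$.
\end{enumerate}
Divisibility in the sense of \cite{Fio23} is the case where integer counters with values in $\{0,1\}$ suffice (Lemma~\ref{lem:divisible}).

\begin{thmintro}\label{thm:A}
For a group $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is the fundamental group of a $\Z/n$--divisible compact special cube complex, for some $n\geq2$;
\item $H\cong\Fix(\varphi)$ for a finite-order automorphism $\varphi$ of a RAAG;
\item $H\cong\Fix(\varphi)$ for an automorphism $\varphi$ of a RAAG whose outer class has finite order;
\item $H\cong\Fix(F)$ for a RAAG $A_\G$ and a finitely generated subgroup $F\leq\Aut(A_\G)$ that acts semisimply on $H_1(A_\G;\Q)$.
\end{enumerate}
Given {\rm(1)}, the automorphism in {\rm(2)} can be taken of order $n$. If the group $F$ in {\rm(4)} acts on homology through a finite group of order dividing $m\geq 2$, then $n$ can be taken to be a power of $m$.
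\end{thmintro}

In particular, the fixed subgroup of every finite group of automorphisms of a RAAG is compact special. If we count in $\Z$ and give up compactness, no hypothesis on homology is needed.

\begin{thmintro}\label{thm:B}
For a group $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is the fundamental group of a $\Z$--divisible special cube complex;
\item $H\cong\Fix(\varphi_1)\cap\Fix(\varphi_2)$ for two involutions $\varphi_1,\varphi_2$ of a RAAG;
\item $H\cong\Fix(F)$ for a finitely generated group $F$ of automorphisms of a RAAG.
\end{enumerate}
\end{thmintro}

Both results follow from Theorems~\ref{thm:realise} and~\ref{thm:converse}. The first of these writes down the required automorphisms, generalising the formulas in \cite[Example~3.16]{Fio23}. For the second we do not realise $F$ by isometries. We describe the graph of each elementary automorphism by a system of counters, and show that such descriptions survive composition and taking equalisers. To keep the number of colours finite, and in Theorem~\ref{thm:A} also the number of vertices, we first pass to a larger RAAG in which the only remaining twists are between generators with equal stars.

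The counter systems are relatives of the state complexes of \cite{GP} and of Petri nets, whose connection with special cube complexes is due to Chalopin and Chepoi \cite{CC}. Keeping track of $g^{-1}\varphi(g)$ along a word goes back to Goldstein and Turner \cite{GT}, and the use of median subalgebras to study fixed subgroups comes from \cite{Fio24}.

\medskip
Fioravanti asked whether every compact special cube complex has a divisible finite cover, and whether some compact special group fails to be the fundamental group of a divisible cube complex \cite[Section~1]{Fio23}. Both answers are positive.

\begin{thmintro}\label{thm:C}
Every compact special cube complex has a divisible regular finite cover. Hence every virtually compact special group has a finite-index subgroup isomorphic to the fixed subgroup of a pure untwisted involution of a RAAG.
\end{thmintro}

\begin{thmintro}\label{thm:D}
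\begin{enumerate}
\item[]
\item[(a)] For $n\geq 2$, let $H_n$ be the kernel of the map $F_2\times F_2\to\Z/n$ sending all four generators to $1$. Then $H_n$ is isomorphic to the fixed subgroup of an order--$m$ automorphism of a RAAG if and only if $n$ divides $m$. It is not the fundamental group of a divisible cube complex.
\item[(b)] Every closed hyperbolic $3$--manifold has a finite cover whose fundamental group is compact special, but is not the fundamental group of a divisible cube complex.
\item[(c)] Some hyperbolic compact special group is not isomorphic to $\Fix(F)$ for any group $F$ of automorphisms of any RAAG.
\end{enumerate}
\end{thmintro}

Thus the class of groups in Theorem~\ref{thm:A} lies strictly between Fioravanti's class and that of all compact special groups. The obstruction behind Theorem~\ref{thm:D} comes from finite groups of outer automorphisms of $H$ that act trivially on $H_1(H;\Q)$; see Proposition~\ref{prop:obstruction}.

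Two points are not settled by the results above.

\begin{quest*}
\begin{enumerate}
\item[]
\item If $\varphi$ has order $m$, can one always take $n=m$ in Theorem~\ref{thm:A}?
\item Which of the groups in Theorem~\ref{thm:B} are fixed subgroups of a single automorphism?
\end{enumerate}
\end{quest*}

\section{Preliminaries}

\subsection{Words and medians}

Let $A=A_\G$ be the RAAG defined by a finite simplicial graph $\G$, and let $\Sal_\G$ be its Salvetti complex. For a set of vertices $S$, the subgroup $A_S=\langle S\rangle$ is a retract of $A$. We write $x_v\colon A\to\Z$ for the exponent sum of the generator $v$, and $|g|$ for word length.

A word is \emph{reduced} if it is a shortest representative of its element. Equivalently, it has no subword $v^\eps uv^{-\eps}$ with all letters of $u$ in $\lk(v)^{\pm1}$. Any word can be turned into any reduced word for the same element by swapping commuting letters and cancelling inverse ones.

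The Cayley graph of $A$ is the $1$--skeleton of a CAT(0) cube complex. Its hyperplanes are labelled by vertices of $\G$, and crossing hyperplanes have adjacent labels. Two hyperplanes cross exactly when each side of one meets each side of the other. The \emph{interval} $I(x,y)\sq A$ is the set of vertices on geodesics from $x$ to $y$, and the \emph{median} $m(x,y,z)$ is the only point of $I(x,y)\cap I(y,z)\cap I(z,x)$. A map from a convex subset of a RAAG to a RAAG is \emph{median} if it preserves medians. Equivalently, it takes each interval into the interval between the images of its endpoints. The \emph{gate} of $x$ in a convex set is the point of that set closest to $x$. Taking gates is a median map, and the hyperplanes separating two gates are those that cross the set and separate the original points.

\subsection{Special cube complexes}

All cube complexes are connected. A \emph{colouring} of a cube complex $Q$ is a local isometry $Q\to\Sal_\D$, with $\D$ finite. A compact cube complex admits one exactly when it is special, in which case $\D$ can be taken to be the crossing graph of its hyperplanes \cite{HW}. A colouring orients the edges of $Q$, labels them by vertices of $\D$, and embeds $\pi_1(Q)$ in $A_\D$. These are the special colourings of \cite[Section~2.2]{Fio23}. After deleting vertices and edges of $\D$, we may assume that the colouring is \emph{minimal}: every vertex of $\D$ labels an edge of $Q$, and every edge of $\D$ labels a square.

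The \emph{half-carriers} $C^-(v)$ and $C^+(v)$ are the sets of initial and terminal vertices of the edges labelled $v$. A \emph{counter} is a function $\chi\colon Q^{(0)}\to R$ such that $\chi(q')-\chi(q)$, for an oriented edge from $q$ to $q'$, depends only on the label of the edge.

\begin{defn}
A family of counters \emph{divides} $Q$ if it separates the vertices of $Q$ and if, for each half-carrier $C$ and each vertex $q\notin C$, one of its members is constant on $C$ and takes another value at $q$. We call $Q$ \emph{$R$--divisible} if it is divided by the $R$--valued counters of some colouring.
\end{defn}

Modulo constants, the counters form a subgroup of $R^\D$, as do those that are constant on a given half-carrier. These subgroups are finitely generated, so an $R$--divisible complex is divided by finitely many counters. In particular, $\Z/n$--divisible complexes are compact.

\begin{lem}\label{lem:divisible}
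A compact special cube complex is divisible in the sense of \cite[Definition~3.3]{Fio23} if and only if, for some colouring, it is divided by $\Z$--valued counters with values in $\{0,1\}$. It is then $R$--divisible for every $R$.
\end{lem}
\begin{proof}
Divisibility asks for a minimal colouring and partitions $Q=\mc H^-\sqcup\mc H^0\sqcup\mc H^+$ of the following kind. The set $\mc H^0$ is the union of all hyperplanes of certain colours, and these are pairwise disjoint. The sides $\mc H^\pm$ are unions of components of $Q-\mc H^0$, and the two half-carriers of each of these colours lie on opposite sides. The partitions must separate vertices from one another and from the half-carriers that do not contain them.

The indicator function of $\mc H^+$ is then a counter. Conversely, given a counter $\chi$ with values in $\{0,1\}\sq\Z$, let $\mc H^0$ consist of the hyperplanes whose colour has nonzero increment. No two of them cross, since $\chi$ would take three values on a square. The function $\chi$ is constant on the vertices of each component of $Q-\mc H^0$, and so it defines a partition of the above kind. The separation conditions correspond to each other.
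\end{proof}

\subsection{Automorphisms of RAAGs}

By \cite{Lau,Ser}, the group $\Aut(A)$ is generated by the following \emph{elementary} automorphisms:
\begin{itemize}
\item automorphisms of $\G$, and inversions $v\mapsto v^{-1}$;
\item \emph{partial conjugations} $v\mapsto w^{-1}vw$, where $v$ ranges over one component of $\G-\St(w)$;
\item \emph{transvections} $v\mapsto vw$, where $v\neq w$ and $\lk(v)\sq\St(w)$.
\end{itemize}
Generators that are not mentioned are fixed. A transvection is a \emph{twist} if $v$ and $w$ are adjacent, and a \emph{fold} otherwise. An automorphism is \emph{untwisted} if it lies in the subgroup generated by the elementary automorphisms other than twists, and \emph{pure untwisted} if graph automorphisms can be avoided too. An \emph{untwisted isomorphism} of RAAGs is the composition of an untwisted automorphism with an isomorphism of graphs.

Write $v\preceq w$ if $\lk(v)\sq\St(w)$; this relation is transitive \cite{CV}. A \emph{class} is a maximal set of vertices with the same star. Classes are cliques, and we order them by $b\leq c$ if $\St(b)\sq\St(c)$. We use the same notation with a vertex in place of its class. A vertex $v$, and its class, is \emph{dominant} if $s\leq v$ for some vertex $s\neq v$.

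For a dominant class $c$, let $R_c\leq H^1(A;\Z)$ be spanned by the $x_v$ with $\lk(v)\sq\St(c)$. Let $R_c'\leq R_c$ be spanned by those for which moreover $v\notin c$. Automorphisms act on $H^1(A;\Z)$ on the right, by $\xi f=\xi\circ f$.

\begin{lem}\label{lem:dominant}
\begin{enumerate}
\item[]
\item If $v$ is dominant and $v\preceq w$, then $v\leq w$. In particular, folds fix all dominant vertices.
\item For each dominant class $c$ and each $f\in\Aut(A)$, there is a unique dominant class $cf$ with $R_cf=R_{cf}$ and $R_c'f=R'_{cf}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $s\neq v$ with $s\leq v$. Then $s\in\lk(v)\sq\St(w)$, so $w\in\St(s)\sq\St(v)$, and hence $v\in\St(w)$. This proves (1).

Fix $w\in c$. By (1), the vertices defining $R_c$ are the $v\preceq w$, and those defining $R_c'$ are the $v\preceq w$ with $w\not\preceq v$. Both sets are closed downwards under $\preceq$. A transvection $s\mapsto sv$ replaces $x_v$ by $x_v+x_s$, with $s\preceq v$, so it preserves $R_c$ and $R_c'$. So do inversions and partial conjugations, while graph automorphisms permute the pairs $(R_c,R_c')$. Each pair determines its class.
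\end{proof}

\section{Fixed subgroups of twisted automorphisms}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. Subsection~\ref{sub:realise} passes from cube complexes to automorphisms. Subsections~\ref{sub:systems} and~\ref{sub:graphs} introduce counter systems and use them to describe fixed subgroups that are finitely generated. Subsections~\ref{sub:fg} and~\ref{sub:frames} deal with twists within a class and between classes, respectively. These ingredients are combined in Subsection~\ref{sub:converse}.

\subsection{The automorphisms associated with a cube complex}\label{sub:realise}

\begin{thm}\label{thm:realise}
Let $Q$ be an $R$--divisible cube complex. If $R=\Z/n$, then $\pi_1(Q)$ is isomorphic to the fixed subgroup of an order--$n$ automorphism of a RAAG. If $R=\Z$, it is isomorphic to the common fixed subgroup of two involutions of a RAAG.
\end{thm}
\begin{proof}
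Fix a base vertex $q_0$, a minimal colouring $Q\to\Sal_\D$, and a finite nonempty family of counters $(\chi_i)_{i\in I}$ that vanish at $q_0$ and divide $Q$. Let $\delta_i(v)$ be the increment of $\chi_i$ along the colour $v$. Let $I_v$ be the set of $i$ such that $\chi_i$ is constant on $C^-(v)$, and call this constant $d_i(v)$. Thus $C^-(v)$ is defined by the equations $\chi_i=d_i(v)$, and $C^+(v)$ by the equations $\chi_i=d_i(v)+\delta_i(v)$, for $i\in I_v$. If $v,w\in\D$ are adjacent, a square with these labels shows that
\begin{equation}\label{eq:square}
\delta_i(w)=0\quad\text{for }i\in I_v,\qquad d_i(v)=d_i(w)\quad\text{for }i\in I_v\cap I_w.
\end{equation}

\smallskip
{\bf Step~1:} \emph{the automorphisms.}
If $R=\Z/n$, set $k=1$. If $R=\Z$, set $n=k=2$. Consider
\[ O=\Z[\zeta]/(1+\zeta+\dots+\zeta^{n-1}),\qquad \partial\colon O\to O^k,\qquad \partial z=((\zeta-1)z,\dots,(\zeta-1)z). \]
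The map $\partial$ is injective, with cokernel $\Z/n$ in the first case and $\Z\oplus\Z/2$ in the second. So we may regard $R$ as a subgroup of $\coker\partial$. Choose a set-theoretic section $s\colon\coker\partial\to O^k$ with $s(0)=0$.

Let $L=\bigoplus_{i\in I}O_i$ be a sum of copies of $O$. Form a graph $\Lambda$ from $\D$ by adding a clique made up of a $\Z$--basis of each $O_i$, and by joining $v\in\D$ to the basis of $O_i$ exactly when $i\notin I_v$. Then $L\leq A_\Lambda$. An element $a\in L^k$ has components $a_i\in O^k$ for $i\in I$, and components $a^j\in L$ for $1\leq j\leq k$. Define $a(v),b(v)\in L^k$ by
\[ (a_i(v),b_i(v))=\begin{cases}\big(s(d_i(v)),\ s(d_i(v)+\delta_i(v))\big)& \text{if } i\in I_v,\\ \big(0,\ s(\delta_i(v))\big)&\text{if } i\notin I_v,\end{cases} \]
and set
\[ \varphi_j(z)=\zeta z\quad(z\in L),\qquad \varphi_j(v)=a^j(v)^{-1}\,v\,b^j(v)\quad(v\in\D). \]

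The relations involving $L$ are clearly respected. Let $v,w\in\D$ be adjacent. By \eqref{eq:square}, the elements $a^j(v),b^j(v),a^j(w),b^j(w)$ have the same projection $c$ to $\bigoplus_{i\in I_v\cap I_w}O_i$. Again by \eqref{eq:square}, the element $c\varphi_j(v)c^{-1}$ involves only $v$ and the $O_i$ with $i\notin I_w$, and symmetrically for $c\varphi_j(w)c^{-1}$. These two elements commute, so $\varphi_j$ is an endomorphism of $A_\Lambda$. Since $1+\zeta+\dots+\zeta^{n-1}=0$, it is an automorphism of order $n$.

Let $H=\bigcap_j\Fix(\varphi_j)$. We show that the retraction $\rho\colon A_\Lambda\to A_\D$ maps $H$ isomorphically onto $\pi_1(Q,q_0)$.

\smallskip
{\bf Step~2:} \emph{$\rho(H)$ contains $\pi_1(Q,q_0)$.}
For $g\in A_\Lambda$, set $\sigma(g)=(g^{-1}\varphi_j(g))_j$. Suppose that $\sigma(g)\in L^k$. Writing $L^k$ additively, we have $\sigma(gz)=\sigma(g)+\partial z$ for $z\in L$, and
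\begin{align*}
\sigma(gv)&=\sigma(g)-a(v)+b(v) &&\text{if $\sigma_i(g)=a_i(v)$ for all $i\in I_v$},\\
\sigma(gv^{-1})&=\sigma(g)-b(v)+a(v) &&\text{if $\sigma_i(g)=b_i(v)$ for all $i\in I_v$}.
\end{align*}
Call an expression $z_0v_1^{\eps_1}z_1\cdots v_r^{\eps_r}z_r$, with $z_t\in L$ and $v_t\in\D$, \emph{good} if the relevant condition holds for the prefix preceding each $v_t^{\eps_t}$. By induction, $v_1^{\eps_1}\cdots v_r^{\eps_r}$ then labels a path from $q_0$ along which $\chi_i$ equals the class of $\sigma_i$ in $\coker\partial$. Conversely, the $z_t$ allow us to adjust each $\sigma_i$ freely within its class. So the label of any loop at $q_0$ can be padded to a good expression that ends with $\sigma=0$, that is, to an element of $H$.

\smallskip
{\bf Step~3:} \emph{$\rho(H)$ is contained in $\pi_1(Q,q_0)$.}
Write $g\in H$ in the above form with $r$ minimal. We claim that this expression is good. Applying $\varphi_j$ to it gives a second expression for $g$ with the same $r$. For each $v\in\D$, both are therefore reduced with respect to the HNN splitting of $A_\Lambda$ over $A_{\lk(v)}$ with stable letter $v$. By Britton's lemma, the prefixes preceding corresponding occurrences of $v^{\pm1}$ lie in the same left coset of $A_{\lk(v)}$.

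If the prefix $p$ precedes a letter $v$, this says that $p^{-1}\varphi_j(p)a^j(v)^{-1}\in A_{\lk(v)}$. By induction $\sigma(p)\in L^k$, so $\sigma_i(p)=a_i(v)$ for all $i\in I_v$. The letter $v^{-1}$ is symmetric, and the claim follows. As $\sigma(g)=0$, all the $\chi_i$ vanish at the end of the corresponding path, which is thus a loop.

\smallskip
{\bf Step~4:} \emph{$\rho$ is injective on $H$.}
Keep the expression from Step~3. Since $H\cap L=1$, it suffices to show that $v_1^{\eps_1}\cdots v_r^{\eps_r}$ is reduced. If it is not, our expression contains some $v^\eps uv^{-\eps}$ where all $\D$--letters of $u$ are adjacent to $v$.

Fix $i\in I_v$. By goodness, $\sigma_i$ has the same value at the two ends of $u$. By \eqref{eq:square}, no $\D$--letter $w^{\pm1}$ of $u$ changes $\sigma_i$, and $\sigma_i$ takes this same value at $w^{\pm 1}$ whenever $i\in I_w$. Cut $u$ at the letters with $i\in I_w$. As $\partial$ is injective, the $O_i$--components of the $z_t$ sum to zero on each piece. They also commute with the whole piece, so they can be deleted. Doing this for all $i\in I_v$ shows that $u\in A_{\lk(v)}$, which contradicts the minimality of $r$.
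\end{proof}

\subsection{Counter systems}\label{sub:systems}

For the converse it is convenient to specify the counters first and derive the cube complex from them.

\begin{defn}
A \emph{system} $\Sigma$ consists of a finite graph $\D$, a finitely generated abelian group $B$ of \emph{states}, a homomorphism $\delta\colon A_\D\to B$ and, for each $v\in\D$, a coset $D_v$ of a subgroup $B_v\leq B$. We require that $\delta(w)\in B_v$ whenever $v$ and $w$ are adjacent. We call $\Sigma$ a \emph{$d$--system} if the integer $d\geq 1$ annihilates the torsion of $B$ and of every $B/B_v$.
\end{defn}

The letter $v$ is \emph{enabled} at the states in $D_v$, and $v^{-1}$ at those in $D_v+\delta(v)$. A word is \emph{legal from $b\in B$} if each of its letters is enabled at $b+\delta(p)$, where $p$ is the preceding prefix. Legality is preserved by swapping commuting letters and by cancellation. Hence the set $D(g)$ of states from which some word for $g$ is legal is also the set from which all reduced words for $g$ are legal. It is empty or a coset of $\bigcap B_v$, where $v$ ranges over the letters of a reduced word for $g$. Set
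\[ Y=\{g\in A_\D\mid 0\in D(g)\},\qquad G=Y\cap\ker\delta. \]
For $g\in Y$, we have $gh\in Y$ if and only if $\delta(g)\in D(h)$. It follows that $Y$ is convex, that $G$ is a subgroup preserving $Y$, and that $\delta$ identifies $G\backslash Y$ with $\delta(Y)$. We call $\Sigma$ \emph{finite} if $\delta(Y)$ is finite.

\begin{lem}\label{lem:complex}
The group $G$ of a $1$--system is the fundamental group of a $\Z$--divisible cube complex. If $\Sigma$ is a finite $d$--system and $d$ divides a power of $m\geq2$, then $G$ is the fundamental group of a $\Z/m^k$--divisible cube complex for some $k$.
\end{lem}
\begin{proof}
Let $Q$ be the quotient by $G$ of the convex subcomplex spanned by $Y$. It has a local isometry to $\Sal_\D$ and fundamental group $G$. Its vertex set is $\delta(Y)$, and the half-carriers of $v$ are the intersections of $\delta(Y)$ with $D_v$ and $D_v+\delta(v)$. Every homomorphism $B\to R$ is a counter, and it is constant on these half-carriers if it kills $B_v$.

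So we need only detect the relevant nonzero elements of $B$ and of the $B/B_v$ by homomorphisms to $R$. In the first case these groups are free abelian. In the second, only finitely many elements are relevant, and none of them is divisible by all powers of $m$.
\end{proof}

\begin{defn}
A subgroup $K$ of a RAAG $A$ is \emph{recognised} by $\Sigma$ if there is a homomorphism $\lambda\colon A_\D\to A$ that is median on $Y$ and restricts to an isomorphism $G\to K$.
\end{defn}

The key property of systems is that they are closed under taking equalisers. Let $E\leq A_\D$ be a subgroup such that $M=E\cap Y$ is closed under medians. Distinct points $x,y\in M$ are \emph{neighbours} if $I(x,y)\cap M=\{x,y\}$, and then we call $x^{-1}y$ a \emph{step}. By induction on distance, any two points of $M$ are joined by a chain of neighbours.

\begin{lem}\label{lem:equaliser}
Let $\Sigma$ be a $d$--system, with $E$ and $M$ as above. Suppose that finitely many steps suffice to join $1$ to all elements of $G\cap E$ by chains of neighbours. Then $G\cap E\leq A_\D$ is recognised by a $d$--system, which is finite if $\delta(M)$ is finite.

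The hypothesis holds if $G\cap E$ is finitely generated, or if $\delta(M)$ is finite.
\end{lem}
\begin{proof}
We begin with the last sentence. If $G\cap E$ is finitely generated, join $1$ to the generators and translate these chains. Next, distinct neighbours $y,y'$ of $x$ satisfy $m(x,y,y')=x$, so geodesics from $x$ to $y$ and to $y'$ start with different edges. Thus $x$ has finitely many neighbours. The set $x^{-1}M$ depends only on $\delta(x)$, so there are finitely many steps when $\delta(M)$ is finite.

Now take a finite symmetric set of steps as in the hypothesis. Let $\D'$ have one vertex $e$ from each pair $\{e,e^{-1}\}$ in this set. Join $e$ to $e'$ if every letter of $e$ is adjacent in $\D$ to every letter of $e'$. There is a tautological homomorphism $\mu\colon A_{\D'}\to A_\D$. The group $B$, the map $\delta\mu$ and the cosets $D(e)$ form a $d$--system $\Sigma'$, since $B/\bigcap B_v$ embeds in $\prod B/B_v$. Denote its associated sets by $Y'$ and $G'$.

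By convexity of $Y$, every step $e$ satisfies $I(1,e)\cap E=\{1,e\}$. So, for $x\in M$, the point $xe$ is a neighbour of $x$ exactly when $\delta(x)\in D(e)$. Words of $\Sigma'$ that are legal from $\delta(x)$ therefore correspond to chains of neighbours that start at $x$ and use the chosen steps. In particular, $\mu(Y')\sq M$ and $\mu(G')=G\cap E$.

It remains to show that the chain $x_0,\dots,x_r$ given by a legal \emph{reduced} word $e_1\cdots e_r$ lies, in this order, on a geodesic. This implies that $\mu$ is median and injective on $Y'$. Let $W_i$ be the set of hyperplanes separating $x_{i-1}$ from $x_i$. We must show that the $W_i$ are pairwise disjoint. For $z\in M$, the median $m(x_{i-1},x_i,z)$ is $x_{i-1}$ or $x_i$. Hence all hyperplanes in $W_i$ induce the same partition of $M$, and any two of the $W_i$ are equal or disjoint.

Suppose that $W_i=W_j$ with $j-i>0$ minimal. Take $i<l<j$, $\mathfrak h\in W_i$ and $\mathfrak k\in W_l$. Then $\mathfrak h$ separates $\{x_{i-1},x_j\}$ from $\{x_i,x_{j-1}\}$, and $\mathfrak k$ separates $\{x_{i-1},x_i\}$ from $\{x_{j-1},x_j\}$. So $\mathfrak h$ and $\mathfrak k$ cross. It follows that $e_i$ is adjacent in $\D'$ to all such $e_l$. The hyperplanes separating $x_{j-1}$ from $x_{j-1}e_i^{-1}$ are then precisely those in $W_i$. Hence $e_j=e_i^{-1}$, and the word was not reduced.
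\end{proof}

\begin{cor}\label{cor:closure}
Let $K_1,\dots,K_r$ be subgroups of direct powers of $A$, recognised by $d$--systems $\Sigma_i$ via maps $\lambda_i$. Let $K\leq\prod K_i$ be defined by equating some pairs of coordinates, and let $M\sq\prod Y_i$ consist of the points whose image under $\prod\lambda_i$ satisfies the same equations. Let $p$ be a projection to some of the coordinates that is injective on $K$. Then $p(K)$ is recognised by a $d$--system in each of the following cases.
\begin{enumerate}
\item[(a)] The group $K$ is finitely generated.
\item[(b)] Only finitely many states occur on $M$, for instance because all $\Sigma_i$ are finite. Here the resulting system is finite.
\item[(c)] We have $r=2$ and $K_1,K_2\leq A$, the two coordinates are equated, and $\lambda_2=\id_A$.
\end{enumerate}
\end{cor}
\begin{proof}
The $\Sigma_i$ have an evident product system, on the join of their graphs. The set $M$ is closed under medians, as it is defined by equalities between median maps. Apply Lemma~\ref{lem:equaliser} to the subgroup $E$ defined by the same equalities, and compose with $p\circ\prod\lambda_i$.

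In case (c), we have $M=\{(y,\lambda_1y)\mid y\in Y_1,\ \lambda_1y\in Y_2\}$. The set of these $y$ is convex, since $\lambda_1$ is median and $Y_2$ is convex. So the steps $(v,\lambda_1v)^{\pm1}$, with $v$ a generator, suffice.
\end{proof}

\subsection{Graphs of automorphisms}\label{sub:graphs}

Write $\Gr(\varphi)=\{(g,\varphi(g))\mid g\in A\}\leq A\times A$. For folds and partial conjugations, the system below is a blowup of the Salvetti complex of the kind introduced in \cite{CSV}.

\begin{lem}\label{lem:graph}
For every $\varphi\in\Aut(A)$, the group $\Gr(\varphi)$ is recognised by a $1$--system. This system can be taken to be finite if $\varphi$ is untwisted.
\end{lem}
\begin{proof}
The graph of $\varphi^{-1}$ is obtained by swapping coordinates. The graph of $\psi\varphi$ is finitely generated, and it is obtained from $\Gr(\varphi)\times\Gr(\psi)$ by equating the two middle coordinates and then forgetting them. By Corollary~\ref{cor:closure}, we may thus assume that $\varphi$ is elementary. For graph automorphisms and inversions, take $\D=\G$, $B=0$ and $\lambda=(\id,\varphi)$.

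Otherwise $\varphi$ fixes a vertex $w$ and maps each other vertex $y$ to $w^{-a_y}yw^{b_y}$. For a transvection $v\mapsto vw$ we have $b_v=1$, for a partial conjugation we have $a_y=b_y=1$ on the conjugated component, and all other exponents are $0$. Obtain $\D$ from $\G$ by replacing $w$ with two vertices $w_1,w_2$, both joined to $\lk(w)$. Join them to each other exactly when $\varphi$ is a twist. Take $B=\Z$ and set
\begin{align*}
\lambda(w_1)&=(w,1), & \lambda(w_2)&=(1,w), & \lambda(y)&=(y,y),\\
\delta(w_1)&=1, & \delta(w_2)&=-1, & \delta(y)&=b_y-a_y.
\end{align*}
Let $D_y=\Z$ for $y\in\lk(w)$, and $D_y=\{a_y\}$ for $y\notin\St(w)$. For a twist, let $D_{w_1}=D_{w_2}=\Z$. Otherwise let $D_{w_1}=\{0\}$ and $D_{w_2}=\{1\}$, so that $\delta(Y)=\{0,1\}$.

Call a vertex of $\D$ a \emph{test} if its coset is a singleton. In each case, $\delta$ vanishes on the neighbours of a test, and adjacent tests have the same coset. In particular, we have defined a $1$--system. Induction along a legal word gives
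\begin{equation}\label{eq:defect}
g'^{-1}\varphi(g)=w^{\delta(z)}\qquad\text{whenever $z\in Y$ and $\lambda(z)=(g,g')$}.
\end{equation}
Thus $\lambda(G)\leq\Gr(\varphi)$. Equality holds because $G$ contains $w_1w_2$ and all $w_2^{-a_y}yw_2^{b_y}$.

Finally, we claim that a reduced word that is legal from a state in $\delta(Y)$ gives a reduced word in each coordinate. This shows that $\lambda$ is median and injective on $Y$. We treat the first coordinate, the second being symmetric. If the claim fails, there is a subword $y^\eps uy^{-\eps}$ such that $y\notin\St(w_2)$, the word $u$ involves $w_2$, and all other letters of $u$ are adjacent to $y$. Then $y$ is a test, so the state has the same value $s$ at both ends of $u$. Within $u$, only $w_2^{\pm1}$ changes the state. Moreover, any letter of $u$ that does not commute with $w_2$ is a test adjacent to $y$, and so it is enabled only at $s$. From the first $w_2^{\pm1}$ in $u$ until the first return to $s$, we therefore read both $w_2$ and $w_2^{-1}$, and only letters commuting with them. This is impossible in a reduced word.
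\end{proof}

\begin{cor}\label{cor:fgfix}
If $F\leq\Aut(A)$ and $\Fix(F)$ are both finitely generated, then $\Fix(F)$ is recognised by a $1$--system.
\end{cor}
\begin{proof}
Take the product of the graphs of the generators of $F$, equate all coordinates, and apply Corollary~\ref{cor:closure}(a).
\end{proof}

On suitable subgroups, finitely many states suffice even for a twist.

\begin{lem}\label{lem:bounded}
Let $\tau$ be a twist $v\mapsto vw$, and let $K\leq\ker x_v\cap\ker x_w$ be finitely generated. Then some subgroup of $\Gr(\tau)$ containing $\Gr(\tau|_K)$ is recognised by a finite $1$--system.
\end{lem}
\begin{proof}
For $y\in\G$ and $r\geq1$, let $J_r(y)\leq\ker x_y$ consist of the elements represented by a word on whose prefixes $|x_y|\leq r$. Replace $y$ by pairwise non-adjacent copies $y_j$ for $-r\leq j<r$, each joined to $\lk(y)$. Take $B=\Z$, $\lambda(y_j)=y$, $\delta(y_j)=1$ and $D_{y_j}=\{j\}$. For the other vertices $t$, take $\lambda(t)=t$, $\delta(t)=0$ and $D_t=\Z$. In a legal word $y_j^\eps uy_{j'}^{-\eps}$ with $u$ a word in $\lk(y)$, we must have $j=j'$. Hence $\lambda$ takes legal reduced words to reduced words, and this finite $1$--system recognises $J_r(y)$.

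For large $r$, we have $K\leq J_r(v)\cap J_r(w)$ and $\tau(K)\leq J_r(w)$. Consider the group of pairs $(g,g')\in\Gr(\tau)$ with $g\in J_r(v)\cap J_r(w)$ and $g'\in J_r(w)$. It arises from these four groups as in Corollary~\ref{cor:closure}. The state of the system for $\Gr(\tau)$ is $x_v(g)+x_w(g)-x_w(g')$, which has absolute value at most $3r$ on $M$. So case~(b) applies.
\end{proof}

\subsection{Twists within a class}\label{sub:fg}

Let $\mc U(A)\leq\Aut(A)$ be generated by the untwisted automorphisms and the twists $v\mapsto vw$ with $\St(v)=\St(w)$. Its elements need not preserve medians, even coarsely. We show that they coarsely preserve the medians of \emph{fixed} elements, after a change of basis. The last paragraph of the proof is the finite generation argument of \cite[Section~4]{Fio24}.

\begin{prop}\label{prop:fg}
If $F\leq\mc U(A)$ is finitely generated, then so is $H=\Fix(F)$.
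\end{prop}
\begin{proof}
In this proof, $c$ ranges over the classes with at least two vertices. Let $\mc P$ be the set of conjugates of the groups $A_c\cong\Z^c$. By Lemma~\ref{lem:dominant}(1), each $f\in\mc U(A)$ permutes $\mc P$, and its action $f_*$ on homology permutes the summands $\Z^c$. Let $F_c\leq F$ be the stabiliser of $\Z^c$. It has finite index, so it is finitely generated.

The vectors fixed by $F_c$ form a direct summand $T_c\leq\Z^c$. Choose bases of the $T_c$ that are permuted by $F$, and extend them to bases of the $\Z^c$. Since $\prod_c\mathrm{GL}(A_c)\leq\mc U(A)$, we can conjugate $F$ so that these become the standard bases. Then each $f_*$ with $f\in F$ commutes with the coordinatewise median on $T_c$.

For $P=gA_cg^{-1}$ and $x,y\in A$, let $d_P(x,y)\in\Z^c$ be the vector from the gate of $x$ to the gate of $y$ in $gA_c$. It does not depend on $g$, since the normaliser of $A_c$ is $A_{\St(c)}$. Let $\|\cdot\|$ be word length with respect to the generating set $\G\cup\bigcup_cA_c$. Note that bounds on $\|x^{-1}y\|$ and on all $|d_P(x,y)|$ together give a bound on $|x^{-1}y|$.

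\smallskip
{\bf Claim~1.} \emph{For each $f\in\mc U(A)$, uniformly in $x,y,z\in A$ and $P\in\mc P$, we have}
\[ \|m(fx,fy,fz)^{-1}f(m(x,y,z))\|=O(1),\qquad d_{fP}(fx,fy)=f_*d_P(x,y)+O(1). \]

\emph{Proof of Claim~1.}
Elements of $\mc U(A)$ are Lipschitz for $\|\cdot\|$, so the claim passes to products and inverses. For a twist within a class, the first estimate follows from \eqref{eq:defect}, because $\lambda(Y)$ contains the medians of points of $\Gr(f)$. The second holds without error. Indeed, $f$ preserves normal forms in $A$, viewed as the graph product of its classes, and the gate of $1$ in $gA_c$ is the element of this coset with no normal form ending in $A_c$.

If $f$ is elementary and untwisted, then $\lambda(Y)$ is a finite union of cosets of $\Gr(f)$. So the first estimate holds even for $|\cdot|$. Moreover, $f$ acts on $A_c$ by a signed permutation followed by a conjugation. The gate of $x$ in $gA_c$ is $m(x,gt^{-N},gt^N)$ for large $N$, where $t$ is the product of the vertices of $c$. Hence $f$ preserves gates up to bounded error, which gives the second estimate.
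\hfill$\blacksquare$

\smallskip
For $x,y,z\in A$, let $\omega(P)$ be the smallest of $|d_P(x,y)|$, $|d_P(y,z)|$ and $|d_P(z,x)|$.

\smallskip
{\bf Claim~2.} \emph{For each $c$, at most one conjugate $P$ of $A_c$ has $\omega(P)>0$.}

\smallskip
\emph{Proof of Claim~2.}
Suppose that $gA_cg^{-1}\neq g'A_cg'^{-1}$. No hyperplane crossing $gA_c$ equals or crosses a hyperplane crossing $g'A_c$, as otherwise $g^{-1}g'\in A_{\St(c)}$. So all points of $g'A_c$ have the same gate $p$ in $gA_c$, and all points of $gA_c$ have the same gate $p'$ in $g'A_c$. Suppose that the gates of some point differ from both $p$ and $p'$. Then this point is separated from each coset by a hyperplane crossing the other coset, and these two hyperplanes cross. This is impossible. Hence two of $x,y,z$ have the same gate in one of the two cosets.
\hfill$\blacksquare$

\smallskip
Now take $x,y,z\in H$, their median $\mu$, and a generator $f$ of $F$. We show that $|\mu^{-1}f(\mu)|$ is bounded independently of $x,y,z$. By Claim~1, it suffices to bound $d_{fP}(\mu,f\mu)$ for every conjugate $P$ of every $A_c$. Setting $a=d_P(x,y)$ and $b=d_P(x,z)$, Claim~1 gives
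\[ d_{fP}(\mu,f\mu)=f_*m(0,a,b)-m(0,f_*a,f_*b)+O(1). \]
The right-hand side is $O(\omega(P)+1)$, since a median lies between any two of its arguments. So we may assume that $\omega(P)$ is large enough to force $\omega(f'P)>0$, by Claim~1, for each $f'$ in a finite generating set of $F_c$. Claim~2 then gives $f'P=P$, so that $f'_*a=a+O(1)$ and $f_*'b=b+O(1)$. Thus $a$ and $b$ lie at bounded distance from $T_c$, where $f_*$ commutes with medians, and the right-hand side is bounded.

The elements $\mu^{-1}f(\mu)$, for the generators $f$, determine the coset $H\mu$. Hence there is $r\in\mathbb N$ such that all medians of points of $H$ lie within distance $r$ of $H$.

Finally, $H$ is generated by those of its elements that are not products of two shorter ones in $H$. Suppose that there are infinitely many of these. Then two of them, $x$ and $y$, have reduced words with a common prefix of length $r+1$ and satisfy $|y|>|x|+r$. The point $m(1,x,y)\in I(1,y)$ is at distance greater than $r$ from both $1$ and $y$. If $h\in H$ lies within distance $r$ of it, then $h$ and $h^{-1}y$ are both shorter than $y$, a contradiction.
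\end{proof}

\subsection{Twists between classes}\label{sub:frames}

A \emph{frame} $\Xi$ is a choice of a finite nonempty subset $\Xi_c\sq R_c$ for each dominant class $c$. We regard these sets as disjoint. Let $\G_\Xi$ be obtained from $\G$ by replacing each dominant class $c$ with a clique on $\Xi_c$, keeping the adjacencies between classes. Let $A_\Xi$ be its RAAG. Each union of classes $S\sq\G$ has a counterpart $S_\Xi\sq\G_\Xi$, and this identifies the ordered sets of classes of the two graphs.

A homomorphism between two such RAAGs is \emph{linear} if it maps each generator $v$ into the abelian subgroup generated by the classes $c\geq v$. Every assignment of this form defines a homomorphism, because the classes above two adjacent vertices together form a clique. Linear homomorphisms are determined by their matrices on homology.

Set $\bar v=1$ if $v\in\G$ is dominant, and $\bar v=v$ otherwise. Listing the dominant classes in a fixed order, define $\ell_\Xi,\iota_\Xi\colon A\to A_\Xi$ by
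\[ \ell_\Xi(v)=\bar v\prod_{c\geq v}\ \prod_{\xi\in\Xi_c}\xi^{\xi(v)},\qquad \iota_\Xi(v)=\bar v\prod_{c}\ \prod_{\xi\in\Xi_c}\xi^{\xi(v)}. \]
The map $\ell_\Xi$ is linear. If $\xi\in\Xi_c$ and $\xi(v)\neq0$ but $c\not\geq v$, then $\lk(v)\sq\St(c)$, the vertex $v$ is not dominant, and $v\mapsto v\xi$ is a fold of $A_\Xi$. The generators in the classes above $v$ commute with $v$ and with all such $\xi$. Hence
\[ \iota_\Xi=\psi_\Xi\circ\ell_\Xi \]
for an untwisted automorphism $\psi_\Xi$ of $A_\Xi$. In particular, $\iota_\Xi$ is a homomorphism, and $x_\xi\circ\iota_\Xi=\xi$.

\begin{lem}\label{lem:linear}
Suppose that some linear $\ell'\colon A_\Xi\to A$ and some $d\geq1$ satisfy $\ell'\ell_\Xi(v)=v^d$ for all $v\in\G$. Then $\ell_\Xi$ is injective, and $\ell_\Xi(A)$ is recognised by a $d$--system with $\lambda=\id$. Its group of states is the cokernel of $\ell_\Xi$ on homology.
\end{lem}
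\begin{proof}
The endomorphism $v\mapsto v^d$ takes reduced words to reduced words, so $\ell=\ell_\Xi$ is injective. Let $M$ and $M'$ be the matrices of $\ell$ and $\ell'$, so that $M'M=d$. Call a union of classes $S$ \emph{closed} if it is closed upwards under $\leq$; stars are closed. For closed $S$ we have $M\Z^S\sq\Z^{S_\Xi}$ and $M'\Z^{S_\Xi}\sq\Z^S$. Consequently,
\begin{equation}\label{eq:closed}
Mx\in\Z^{S_\Xi}\ \Longrightarrow\ x\in\Z^S.
\end{equation}

Take $\D=\G_\Xi$ and $B=\coker M$, let $\delta$ be the natural map, and set $D_v=B_v=\delta(A_{\St(v)})$. Suppose that a nonzero multiple of a vector $y$ lies in $\operatorname{im}M+\Z^{S_\Xi}$, with $S$ closed and possibly empty. Applying $d-MM'$ shows that $dy-MM'y\in\Z^{S_\Xi}$. So we have a $d$--system. Any word in a clique is legal from $0$, so $\ell(A)\leq G$.

We claim that every $g\in Y$ lies in $\ell(A)z$ for some $z\in A_{S_\Xi}=\Z^{S_\Xi}$, where $S$ is a closed clique. Suppose that this holds for $g$ and that $v^{\pm1}$ is enabled at $\delta(g)$. Write $\St(v)=T_\Xi$. Then $z=Mx+y$ with $y\in\Z^{T_\Xi}$. By \eqref{eq:closed} for $S\cup T$, we have $x=x_1+x_2$ with $x_1\in\Z^S$ and $x_2\in\Z^T$. We may thus replace $z$ with $z-Mx_1=y+Mx_2$, which is supported in $(S\cap T)_\Xi$. The union of $S\cap T$ and the classes above $v$ is a closed clique supporting $zv^{\pm1}$. The claim follows by induction.

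If $g\in G$, then $z\in\operatorname{im}M$, so $z\in\ell(A_S)$ by \eqref{eq:closed}. Hence $G=\ell(A)$.
\end{proof}

By Lemma~\ref{lem:dominant}(2), the group $\Aut(A)$ acts on frames, with $(\Xi f)_{cf}=\{\xi f\mid\xi\in\Xi_c\}$. A change of frame absorbs all twists.

\begin{lem}\label{lem:untwist}
For every frame $\Xi$ and every $f\in\Aut(A)$, there is an untwisted isomorphism $u\colon A_{\Xi f}\to A_\Xi$ with $u\circ\iota_{\Xi f}=\iota_\Xi\circ f$.
\end{lem}
\begin{proof}
It is equivalent to prove this with $\ell$ in place of $\iota$. The automorphisms for which the statement holds for all frames form a group, so we may assume that $f$ is elementary. If $f$ is a graph automorphism, let $u$ send each $\xi f$ to $\xi$ and each non-dominant $v$ to $f(v)$. In the other cases, identify $\G_{\Xi f}$ with $\G_\Xi$ by $\xi f\mapsto\xi$, and write $\ell=\ell_\Xi$.

If $f$ inverts $v$, let $u$ invert $v$ when $v$ is not dominant, and take $u=\id$ otherwise.

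If $f$ is a twist $v\mapsto vw$, take $u=\id$. Indeed, $w$ is dominant, so $\xi(w)=0$ for $\xi\in\Xi_c$ unless $c\geq w$. Hence $\ell_{\Xi f}(v)=\ell(v)\ell(w)$.

Suppose that $f$ conjugates a component $C$ of $\G-\St(w)$ by $w$, so that $\Xi f=\Xi$. Let $u$ conjugate $C_\Xi$ by $\ell(w)$. Every letter of $\ell(w)$ lies in $\St(w)_\Xi$ and has a star containing $\St(w)_\Xi$, so $u$ is a product of partial conjugations and their inverses. For $v\in C$, the element $\ell(v)$ is supported in $(C\cup\St(w))_\Xi$. For $v\notin C$, it is supported outside $C_\Xi$. Hence $u\ell=\ell f$.

Finally, let $f$ be a fold $v\mapsto vw$, so that $v$ is not dominant. Write $\ell(w)=ab$, where $b$ collects the letters adjacent to $v$. A dominant class $c\geq v$ lies in $\lk(v)\sq\lk(w)$, so if $\xi(w)\neq0$ for some $\xi\in\Xi_c$, then $c\geq w$. Conversely, a class $c\geq w$ adjacent to $v$ satisfies $c\geq v$. It follows that $\ell_{\Xi f}(v)=\ell(v)b$. Let $u$ send $v\mapsto va$ and fix the other generators. It is a product of folds and their inverses. Since $v^{-1}\ell(v)$ is supported in $\lk(v)$, it commutes with $a$, and so $u\ell_{\Xi f}(v)=\ell(v)\ell(w)$. For $y\neq v$, the element $\ell_{\Xi f}(y)=\ell(y)$ does not involve $v$ and is fixed by $u$.
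\end{proof}

\subsection{The converse}\label{sub:converse}

\begin{thm}\label{thm:converse}
Let $F\leq\Aut(A)$ be finitely generated.
\begin{enumerate}
\item The group $\Fix(F)$ is the fundamental group of a $\Z$--divisible cube complex.
\item If $F$ acts semisimply on $H_1(A;\Q)$, then $\Fix(F)$ is the fundamental group of a $\Z/n$--divisible cube complex for some $n\geq2$. If the action factors through a group of order dividing $m\geq2$, then $n$ can be taken to be a power of $m$.
\end{enumerate}
\end{thm}
\begin{proof}
In both parts, we choose a frame $\Xi$ satisfying the hypothesis of Lemma~\ref{lem:linear}, in which each $\Xi_c$ is a basis of a subgroup $\Lambda_c\leq R_c$ and $\Lambda_cf=\Lambda_{cf}$ for all $f\in F$.

Given such a frame and $f\in F$, the sets $\Xi_c$ and $(\Xi f)_c$ are two bases of $\Lambda_c$. Through the dual bases, the subgroups that they generate in $A_\Xi$ and $A_{\Xi f}$ are both identified with $\operatorname{Hom}(\Lambda_c,\Z)$. In both, the product $\prod\xi^{\xi(v)}$ corresponds to evaluation at $v$. These identifications give an isomorphism $\sigma\colon A_\Xi\to A_{\Xi f}$ with $\sigma\iota_\Xi=\iota_{\Xi f}$. With $u$ from Lemma~\ref{lem:untwist}, we obtain
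\[ \hat f=u\sigma\in\mc U(A_\Xi),\qquad \hat f\circ\iota_\Xi=\iota_\Xi\circ f. \]
Let $\hat F$ be generated by the $\hat f$, where $f$ ranges over a finite generating set of $F$. The group $K=\Fix(\hat F)$ is finitely generated, by Proposition~\ref{prop:fg}. Since $\iota_\Xi$ is injective,
\begin{equation}\label{eq:intersection}
\Fix(F)\cong K\cap\iota_\Xi(A)\cong\psi_\Xi^{-1}(K)\cap\ell_\Xi(A).
\end{equation}

\smallskip
For part~(1), let $\Xi_c$ be the standard basis of $\Lambda_c=R_c$. Let $\ell'$ fix the non-dominant vertices, send $x_w\in\Xi_c$ to $w$ when $w\in c$, and kill the other generators. Then Lemma~\ref{lem:linear} applies with $d=1$. The group $\psi_\Xi^{-1}(K)=\Fix(\psi_\Xi^{-1}\hat F\psi_\Xi)$ is recognised by a $1$--system, by Corollary~\ref{cor:fgfix}. By Corollary~\ref{cor:closure}(c), so is the last group in \eqref{eq:intersection}, and Lemma~\ref{lem:complex} concludes.

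\smallskip
We turn to part~(2). The stabiliser $F_c$ of a dominant class has finite index in $F$, so it also acts semisimply on $H^1(A;\Q)$. Choose $F_c$--invariant decompositions
\[ R_c\otimes\Q=(R'_c\otimes\Q)\oplus W_c^1\oplus W^0_c, \]
where $F_c$ acts trivially on $W^1_c$ and $W_c^0$ is a sum of nontrivial simple modules. We make this choice for one class in each $F$--orbit and transport it to the others. Let $\Xi_c^i$ be a basis of $W_c^i\cap R_c$, where the bases $\Xi^1_c$ are transported in the same way. Set $\Xi_c=\Xi_c^1\sqcup\Xi_c^0$ and $\Xi^i=\bigsqcup_c\Xi^i_c$.

The matrix $M$ of $\ell_\Xi$ is square and block triangular with respect to $\leq$, with nonsingular diagonal blocks. Its inverse has the same shape. So Lemma~\ref{lem:linear} applies with $d=|\det M|$, taking $\ell'$ with matrix $dM^{-1}$, and $\ell_\Xi(A)$ is recognised by a finite $d$--system. If $F$ acts on homology through a group of order dividing $m$, averaging produces decompositions as above that are defined over $\Z[1/m]$. The diagonal blocks of $M$ are then invertible over $\Z[1/m]$, so $d$ divides a power of $m$.

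\smallskip
{\bf Claim.} \emph{The group $K$ is recognised by a finite $1$--system.}

\smallskip
\emph{Proof of Claim.}
The map $\iota_\Xi$ induces an isomorphism on $H^1(\,\cdot\,;\Q)$ that takes $x_\xi$ to $\xi$ and intertwines $\hat F$ with $F$. Every $\xi\in\Xi^0$ is a linear combination of elements $\eta-\eta f$ with $f\in F$. Hence $x_\xi$ is a combination of elements $\theta-\theta g$ with $g\in\hat F$, which vanish on $K$. Thus $K$ lies in $N=\bigcap_{\xi\in\Xi^0}\ker x_\xi$.

Let $f$ be a generator of $F$. The frames $\Xi$ and $\Xi f$ differ only in the bases of the groups $W_c^0\cap R_c$. Therefore $\hat f=u'\tau_r\cdots\tau_1$, where $u'$ is an untwisted automorphism and each $\tau_j$ is an inversion or a twist involving only generators in $\Xi^0$. The $\tau_j$ preserve $N$, so each $K_j=\tau_{j-1}\cdots\tau_1(K)$ is a finitely generated subgroup of $N$. By Lemmas~\ref{lem:graph} and~\ref{lem:bounded}, finite $1$--systems recognise $\Gr(u')$ and, for each $j$, a group between $\Gr(\tau_j|_{K_j})$ and $\Gr(\tau_j)$.

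Composing these by Corollary~\ref{cor:closure}(b), we find a finite $1$--system recognising a group between $\Gr(\hat f|_K)$ and $\Gr(\hat f)$. Take the product of these groups over all generators $f$, equate all coordinates, and project to one of them. The result is exactly $K$, and Corollary~\ref{cor:closure}(b) applies again.
\hfill$\blacksquare$

\smallskip
Finally, apply Corollary~\ref{cor:closure}(b) to $K$, $\Gr(\psi_\Xi^{-1})$ and $\ell_\Xi(A)$. It shows that the last group in \eqref{eq:intersection} is recognised by a finite $d$--system. Lemma~\ref{lem:complex} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
In both theorems, (1) implies (2) by Theorem~\ref{thm:realise}, and the last condition implies (1) by Theorem~\ref{thm:converse}. These results also give the statements about $m$ and $n$. The other implications are immediate, as finite groups act semisimply on rational vector spaces.
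\end{proof}

\section{Finite-index subgroups of special groups}

We now compare fixed subgroups with arbitrary compact special groups. Theorem~\ref{thm:C} is proved in Subsection~\ref{sub:cover}, and Theorem~\ref{thm:D} in Subsection~\ref{sub:obstruction}.

\subsection{Divisible finite covers}\label{sub:cover}

We combine the canonical completion of Haglund and Wise \cite[Section~6]{HW} with finite quotients to which all standard retractions descend, a device used by Minasyan in \cite{Min}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Q$ be compact special, with a colouring $Q\to\Sal_\G$ and a base vertex $q_0$. Set $A=A_\G$. The edges labelled $v$ partition $Q^{(0)}$ into oriented cycles and oriented paths, possibly of length $0$. Closing up each path gives a permutation of $Q^{(0)}$. These permutations define a right action of $A$, the monodromy of the canonical completion. If $w\in\lk(v)$, the endpoints of an edge labelled $w$ are both inside or both outside each half-carrier of $v$. Hence $A_{\lk(v)}$ preserves $C^-(v)$ and $C^+(v)$.

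Let $N_0$ be the kernel of this action, let $r_S\colon A\to A_S$ be the standard retractions, and set
\[ N=\bigcap_{S\sq\G}r_S^{-1}(N_0). \]
This is a finite-index normal subgroup of $A$ contained in $N_0$. Since $r_Sr_T=r_{S\cap T}$, all the $r_S$ descend to $\bar A=A/N$. The images $\bar A_S$ of the $A_S$ therefore satisfy
\begin{equation}\label{eq:meet}
\bar A_S\cap\bar A_T=\bar A_{S\cap T}.
\end{equation}

Let $Q'\to Q$ be the regular finite cover corresponding to $\pi_1(Q,q_0)\cap N$. Reading the labels of paths from the base vertex gives a map from the vertex set $V$ of $Q'$ to $\bar A$. It is injective because $N\leq N_0$. So we regard $V$ as a subset of $\bar A$, and then $g\in V$ projects to $q_0g$.

Give the edge from $g$ to $gv$ the new colour $(v,g\bar A_{\lk(v)})$. Declare two new colours adjacent when their first entries are. Opposite sides of a square receive the same new colour, so this is a colouring of $Q'$. Since $A_{\lk(v)}$ preserves $C^\pm(v)$, the half-carriers of the colour $(v,g\bar A_{\lk(v)})$ are
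\[ V\cap g\bar A_{\lk(v)}\qquad\text{and}\qquad V\cap gv\bar A_{\lk(v)}. \]

For each $w\in\G$, the indicator function of a left coset of $\bar A_{\G-w}$ is a counter for the new colouring. Indeed, it does not change along edges whose old label is not $w$. On an edge with old label $w$, the new colour determines its values at both endpoints. By \eqref{eq:meet},
\[ \bigcap_{w\in\G}\bar A_{\G-w}=1,\qquad\bigcap_{w\notin\lk(v)}\bar A_{\G-w}=\bar A_{\lk(v)}. \]
So these counters divide $Q'$, which is divisible by Lemma~\ref{lem:divisible}. The second assertion follows from \cite[Theorem~3.15]{Fio23}, which realises the fundamental group of any divisible cube complex as the fixed subgroup of a pure untwisted involution.
\end{proof}

\subsection{Special groups that are not fixed subgroups}\label{sub:obstruction}

We use two results on conjugacy in RAAGs. The first is Toinet's theorem \cite{Toi}: for any prime $p$, two elements of a RAAG are conjugate if their images in every finite $p$--group quotient are conjugate.

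The second is due to Antol\'in, Minasyan and Sisto \cite[Theorem~7.1 and Lemma~9.3]{AMS}. Suppose that $\G$ is not a join, and that $H\leq A_\G$ is neither cyclic nor conjugate into any $A_S$ with $S\neq\G$. Then every homomorphism $H\to A_\G$ that takes each element to a conjugate of itself is the restriction of an inner automorphism of $A_\G$. (Their lemma provides a loxodromic WPD element in $H$, and the finite error term in their theorem vanishes because $A_\G$ is torsion-free.)

\begin{lem}\label{lem:pointwise}
Let $H$ be a subgroup of a RAAG $A$, and let $\alpha$ be an endomorphism of $H$ such that $\alpha(h)$ is conjugate to $h$ in $A$ for all $h\in H$. Then $\alpha$ is conjugation by an element of $A$.
\end{lem}
\begin{proof}
Conjugate $H$ into some $A_S$ with $S$ minimal. As $A_S$ is a retract, we may assume that $A=A_S$. Write $A=\prod A_i$, where the graph of each $A_i$ is not a join. The projection $H_i$ of $H$ to $A_i$ is not conjugate into a proper standard subgroup. By hypothesis, $\alpha$ descends to an endomorphism of $H_i$ taking each element to an $A_i$--conjugate. This endomorphism is conjugation by some $a_i\in A_i$. That is clear if $H_i$ is cyclic, and is the result just quoted otherwise. The product of the $a_i$ induces $\alpha$.
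\end{proof}

A nontrivial finite group of outer automorphisms of a RAAG cannot act trivially on homology \cite{Toi,Wad}. Part of this property is inherited by fixed subgroups.

\begin{prop}\label{prop:obstruction}
Let $H$ be a finitely generated group, and let $K\leq\Out(H)$ be a finite subgroup acting trivially on $H_1(H;\Q)$.
\begin{enumerate}
\item If $H=\Fix(F)$ for a group $F$ of automorphisms of a RAAG $A$, then $K$ is abelian. If moreover $F$ is finite, then the exponent of $K$ divides $|F|$.
\item If $H$ is the fundamental group of a divisible cube complex, then $K$ is trivial.
\end{enumerate}
\end{prop}
\begin{proof}
For part~(1), let $Z$ be the centraliser of $H$ in $A$, and let $C$ be the centraliser of $Z$. Let $\alpha\in\Aut(H)$ represent an element of $K$. We first show that $\alpha$ is conjugation by an element of $C$.

Choose a prime $p$ dividing neither $|K|$ nor the order of the torsion subgroup of $H_1(H;\Z)$. Then $\alpha$ acts trivially on $H_1(H;\Z/p)$. Let $q$ be a homomorphism from $A$ to a finite $p$--group. Its kernel contains a characteristic subgroup $H_0\leq H$ of $p$--power index. The automorphism induced by $\alpha$ on $H/H_0$ is trivial on the Frattini quotient, so it has $p$--power order. Its $|K|$--th power is inner, so it is itself inner. Hence $q(\alpha(h)z)$ is conjugate to $q(hz)$ for all $h\in H$ and $z\in Z$.

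By Toinet's theorem, $\alpha(h)z$ is conjugate to $hz$ in $A$. In particular, $hz\mapsto\alpha(h)z$ is a well-defined endomorphism of $HZ$. By Lemma~\ref{lem:pointwise}, it is conjugation by an element of $A$, which necessarily lies in $C$.

Let $N$ be the normaliser of $H$ in $C$, and set $T=C\cap Z$. The groups $C$ and $T$ are $F$--invariant, and $T$ is central in $C$. The map $N\to\Out(H)$ has kernel $HT$, and we have shown that its image contains $K$. For $a\in N$ and $f\in F$, the elements $a$ and $f(a)$ induce the same automorphism of $H$, so $a^{-1}f(a)\in T$. Sending $a$ to the class of the cocycle $f\mapsto a^{-1}f(a)$ defines a homomorphism $N\to H^1(F;T)$, whose kernel is again $HT$. Thus $K$ embeds in the abelian group $H^1(F;T)$, which is annihilated by $|F|$ when $F$ is finite.

For part~(2), Lemma~\ref{lem:divisible} and Theorem~\ref{thm:realise} realise $H$ as the fixed subgroup of an automorphism of order $2$, and also of one of order $3$. Now apply part~(1) to both.
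\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Each example is a finite-index normal subgroup $H$ of a compact special group $G$, so it is compact special. The group $G$ is either $F_2\times F_2$, or torsion-free, hyperbolic and non-elementary. Hence $H$ has trivial centraliser in $G$, and $K=G/H$ embeds in $\Out(H)$. To apply Proposition~\ref{prop:obstruction}, we check that $K$ acts trivially on $H_1(H;\Q)$.

\smallskip
(a) The intersections of $H_n$ with the two factors generate a finite-index subgroup, so their images span $H_1(H_n;\Q)$. Each element of $K=\Z/n$ can be represented in either factor, so it fixes both images. By Proposition~\ref{prop:obstruction}, the group $H_n$ is not the fundamental group of a divisible cube complex, and the condition $n\mid m$ is necessary.

Conversely, the cover of the Salvetti complex corresponding to $H_n$ has vertex set $\Z/n$, and each half-carrier is the whole vertex set. If $n\mid m$, an embedding $\Z/n\to\Z/m$ is a counter dividing this cover, and Theorem~\ref{thm:realise} applies.

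\smallskip
(b) By Agol's theorem \cite{Agol}, the manifold has a finite cover that fibres over the circle and has compact special fundamental group $G=\pi_1(S)\rtimes\Z$. Choose a prime $p$ such that no primitive $p$--th root of unity is an eigenvalue of the monodromy on $H_1(S;\Q)$. Then $H=\pi_1(S)\rtimes p\Z$ has the same first Betti number as $G$. So $K=\Z/p$ acts trivially on $H_1(H;\Q)$, and Proposition~\ref{prop:obstruction}(2) applies.

\smallskip
(c) The Rips construction \cite{Rips} gives a finitely presented $C'(1/6)$ group that maps onto $\mathrm{SL}_3(\Z)$ with finitely generated kernel. Such a group is hyperbolic and, by \cite{Wise,Agol}, has a compact special normal subgroup $G$ of finite index. The kernel $N$ of $G\to\mathrm{SL}_3(\Z)$ is finitely generated. For all large primes $p$, the group $G$ maps onto the simple group $K=\mathrm{PSL}_3(\Z/p)$. Let $H$ be the kernel of this map.

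The quotient $H/N$ has finite index in $\mathrm{SL}_3(\Z)$, so its abelianisation is finite, by property~(T). Hence $\dim H_1(H;\Q)\leq\dim H_1(N;\Q)$, a bound independent of $p$. Finite subgroups of $\mathrm{GL}_r(\Q)$ have order bounded in terms of $r$. So, for large $p$, the simple group $K$ acts trivially on $H_1(H;\Q)$. As $K$ is not abelian, Proposition~\ref{prop:obstruction}(1) shows that $H$ is not a fixed subgroup.
\end{proof}

\end{document}
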